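\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{GLUEBALL-GLUEBALL INTERACTION\\ BEYOND GLUON INTERCHANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work the Fock-Tani description of glueball-glueball scattering is carried to all orders in a constituent gluon model with $N$ colors. Gluon interchange is only part of the leading amplitude, because four-gluon ring states enter at the same order $1/N^2$. We obtain the complete leading term and prove that the $1/N$ expansion converges. We also prove that the number of bound states never increases with $N$ and that, in the absence of binding, $N^2-1$ times the scattering length never decreases. The large-$N$ result is then a bound at finite $N$. Unless the glueballs bind, their threshold cross-section is at least $1.75$ times the interchange value for Coulomb forces, and exceeds it by an unbounded factor for a weakly screened string.
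\end{abstract}

\section{Introduction}

Since gluons carry color they can bind into glueballs, and the force between two glueballs is a residue of the force between their constituents. Da Silva and Hadjimichef \cite{source} obtained this residual force by applying the Fock-Tani formalism \cite{ft} to the model of Cornwall and Soni \cite{cs,hou}. Their cross-section, like its continuations \cite{later}, comes from the Born amplitude for gluon interchange. Recently C\'anovas C\'uneo and Llanes-Estrada \cite{vdw} computed the color van der Waals potential \cite{oldvdw} between separated glueballs in a multipole expansion. Outside constituent models there are lattice cross-sections for SU(2), which are carried to other groups by $1/N^4$ scaling \cite{lattice}, and dilaton theories that predict a bound pair, the glueballonium \cite{dilaton}.

Here we treat the four-gluon problem without a Born or multipole approximation. We find the exact effective potential, Eq.~(\ref{U}), and the complete amplitude at order $1/N^2$, Eq.~(\ref{main}), which contains both of the mechanisms above. We then prove the inequalities (\ref{nu}), (\ref{order}) and (\ref{bound}). They hold down to $N=2$, for any strength of the potential, and to our knowledge they have no earlier counterpart.

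\section{Fock-Tani Formalism to All Orders}

Consider nonrelativistic spin-one gluons of mass $m$ in the adjoint representation of SU($N$), with the pair interaction $C_{ij}v_{ij}$, where
\[
C_{ij}=-\frac1N\,\mathsf T_i\cdot\mathsf T_j ,\qquad
v_{ij}=v_{\rm cen}(r_{ij})+v_{\rm ss}(r_{ij})\,\vec S_i\cdot\vec S_j .
\]
On a color-singlet pair $C_{ij}=1$. When $N$ varies we keep $m$ and $v$ fixed, which corresponds to a fixed 't~Hooft coupling. We make two assumptions.
\begin{itemize}
\item[(i)] For some $\alpha\ge0$ and $\mu>0$, both $|v_{\rm cen}+\alpha/r|$ and $|v_{\rm ss}|$ are bounded by a multiple of $e^{-\mu r}/r$.
\item[(ii)] The scalar glueball is bound and is not heavier than the tensor. That is, if $h_S$ denotes $h=-\nabla^2/m+v$ for total spin $S$, then $\epsilon\equiv\inf h_0<0$ and $h_2\ge\epsilon$.
\end{itemize}
Since $h_1=(2h_0+h_2)/3$, one has $h\ge\epsilon$ for every spin. Let $\Phi_\alpha$ be the exchange-symmetric states of energy $\epsilon$. They are the scalar, with spatial wave function $\phi>0$, and the tensor if it is degenerate with the scalar. They are bounded and decay exponentially. We call $\Delta>0$ the distance from $\epsilon$ to the rest of the exchange-symmetric spectrum.

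We work with four gluons in a color singlet, even under charge conjugation and with zero total momentum. Label their pairings by $s=(12)(34)$, $t=(13)(24)$ and $u=(14)(23)$, and put $V_s=v_{12}+v_{34}$, and similarly $V_t,V_u$. On singlets $C_{12}=C_{34}\equiv C_s$, likewise for $t$ and $u$, and $C_s+C_t+C_u=1$. If $H_0$ is the kinetic energy, the Hamiltonian measured from the two-glueball threshold is therefore
\begin{equation}
H=\sum_{c=s,t,u}C_cK_c ,\qquad K_c=H_0+V_c-2\epsilon .
\label{H}
\end{equation}
A constant added to $v$ cancels in (\ref{H}). With $\vec R=(\vec r_1+\vec r_2-\vec r_3-\vec r_4)/2$ and $T=-\nabla_R^2/2m$ one has
\begin{equation}
K_s=T+(h_{12}-\epsilon)+(h_{34}-\epsilon)\ge0 ,
\label{K}
\end{equation}
and in the same way $K_t,K_u\ge0$.

Put $\kappa=(N^2-1)^{-1/2}$ and introduce the normalized color states
\[
D_s=\kappa^2\,\delta^{a_1a_2}\delta^{a_3a_4},\qquad
F=\frac{\kappa}{N}\,f^{a_1a_2e}f^{a_3a_4e},
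\]
with $D_t,D_u$ defined like $D_s$. Direct contraction gives
\begin{equation}
C_sD_s=D_s,\quad C_tD_s=-C_uD_s=\kappa F,\quad
\la D_t|D_s\ra=\kappa^2,\quad \la D_s|F\ra=0,\quad \la D_t|F\ra=\kappa .
\label{col}
\end{equation}
Two ideal glueballs have a wave function $f_{\alpha\beta}(\vec R)=f_{\beta\alpha}(-\vec R)$. Write $\iota f=f_{\alpha\beta}(\vec R)\Phi_\alpha(12)\Phi_\beta(34)$, let $P_{ij}$ exchange two gluons, and define
\[
\G f=\frac{1+P_{23}+P_{24}}{\sqrt3}\,D_s\,\iota f,\qquad
Af=\frac{1+P_{23}+P_{24}}{\sqrt3}\,F\,W\iota f,\qquad W=V_t-V_u .
\]
Both are Bose symmetric, and $\G f$ is the state made by two composite creation operators. From (\ref{H})--(\ref{col}) we obtain, exactly,
\begin{equation}
H\G=\G T+\kappa A,\qquad \N\equiv\G^\dagger\G=1+\kappa^2\K,\qquad \G^\dagger A=\kappa B,
\label{exact}
\end{equation}
where $\K=2\iota^\dagger P_{23}\iota$ and $B=2\iota^\dagger P_{23}W\iota$. Since $\|\K\|\le2$, we have $\N\ge1/3$.

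The operator $\kappa^2B$ is the interchange potential. The terms $v_{14}+v_{23}$ of $W$ give the diagram $V_2$ of Ref.~\cite{source}. The terms $v_{13}+v_{24}$ give $V_3+V_4$ after averaging $B$ with $B^\dagger$, which changes nothing on shell. The direct diagram $V_1$ vanishes by color.

These operators are localized. With $\la R\ra=(1+R^2)^{1/2}$,
\begin{equation}
A\la R\ra^2,\qquad \la R\ra^2\K\la R\ra^2,\qquad \la R\ra^2B\la R\ra^2
\quad\hbox{are bounded.}
\label{loc}
\end{equation}
For the first, the average of $|W|^2$ over the internal wave functions is bounded and is $O(R^{-6})$ at large $R$, because the Coulomb terms cancel up to the dipole-dipole term. For the other two, $P_{23}$ turns $\vec R$ into $(\vec r_{12}+\vec r_{34})/2$, so each weight is absorbed by the internal wave functions on the opposite side.

No expansion in the wave functions is needed for the Fock-Tani transformation in this sector. As in the resonating group method, $\mathcal U=\G\N^{-1/2}$ is an isometry. On the direct sum of the ideal and physical spaces, the generator $\mathcal F=\mathcal U^\dagger-\mathcal U$ obeys $\mathcal F^3=-\mathcal F$. Hence $\exp(\pi\mathcal F/2)$ sends $\mathcal Uf$ to $f$ and leaves fixed the physical states selected by $Q=1-\G\N^{-1}\G^\dagger$. We eliminate these states by Feshbach's method \cite{feshbach}. Write $\Psi=\G f+\eta$ with $\eta=Q\eta$. By (\ref{exact}), the equation $H\Psi=E\Psi$ becomes
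\[
\N(T-E)f+\kappa^2Bf+\kappa A^\dagger\eta=0,\qquad (QHQ-E)\eta=-\kappa QAf .
\]
For $E$ outside the spectrum of $QHQ$ this gives $(T+U-E)f=0$, with
\begin{equation}
U(E)=\kappa^2\N^{-1}\left[B-A^\dagger G(E)A\right],\qquad G(E)=Q(QHQ-E)^{-1}Q .
\label{U}
\end{equation}
The Hermitian Fock-Tani potential is $V_{gg}=\N^{1/2}(T+U)\N^{-1/2}-T$. Both terms of (\ref{U}) carry the same power of $\kappa$.

Let $e_p=\cos(\vec p\cdot\vec R)$ in the scalar-scalar channel, with $E=p^2/2m$. The amplitude and the elastic cross-section follow from
\begin{equation}
f_p=e_p-(T-E-i0)^{-1}Uf_p,\qquad \M(p',p)=\la e_{p'}|Uf_p\ra,\qquad
\sigma=\frac{m^2}{2\pi^2}\int d\Omega\,|\M|^2 .
\label{LS}
\end{equation}
At threshold $\sigma_N=8\pi a_N^2$, where $a_N=m\M(0,0)/2\pi$ is the scattering length. If $\Psi_p=\G f_p+\eta$ is the full scattering state, one also has
\begin{equation}
\M(p',p)=\kappa\la Ae_{p'}|\Psi_p\ra .
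\label{post}
\end{equation}
To see this, pair $e_{p'}$ with $0=\G^\dagger(H-E)\Psi_p=(T-E)\N f_p+\kappa A^\dagger\Psi_p$. The localized term $\K f_p$ drops out on integration by parts.

\section{The Amplitude for $N$ Colors}

We first need the color operators in a complete basis. Let
\[
b_t=\frac{\kappa}{N^2}\,{\rm Tr}\,(\mathsf T^{a_1}\mathsf T^{a_2}\mathsf T^{a_3}\mathsf T^{a_4}),
\]
with the trace in the adjoint representation. In general $b_c$ is the trace in which the gluons paired by $c$ are opposite each other. Each $b_c$ is a multiple of a fundamental trace plus its reverse, together with double traces. The six tensors $D_c,b_c$ therefore span all singlets that are even under charge conjugation. They are linearly dependent for $N=2,3$, which will not matter. The standard contractions \cite{color} are
\begin{equation}
\la D_c|b_{c'}\ra=\kappa\Big(1-\frac{\delta_{cc'}}2\Big),\qquad
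\la b_c|b_{c'}\ra=\frac{\delta_{cc'}}8+\frac{3}{2N^2}.
\label{gram}
\end{equation}
The commutation relations give $F=2(b_u-b_t)$, and contraction gives $C_tF=b_u$. Thus, for distinct $c,c',c''$,
\begin{equation}
C_cD_{c'}=2\kappa(b_{c''}-b_c),\qquad C_c(b_{c'}-b_c)=\tfrac12b_{c'} .
\label{action}
\end{equation}
The tensor $d=(b_s+b_t+b_u)/3$ is totally symmetric, so $\la d|C_c|d\ra=\|d\|^2/3$. By (\ref{gram}), $\|d\|^2=1/(24\theta_N)$ with
\[
\theta_N=\frac{N^2}{N^2+36}=\frac{1+\kappa^2}{1+37\kappa^2}.
\]
We now write a general state as
\begin{equation}
\Psi=\sum_c\Big(\frac{x_c}{\kappa}\,D_c+y_cY_c\Big),\qquad
Y_c=\sqrt8\,\big[b_c-(1-\theta_N)d\big],\qquad y\equiv y_s+y_t+y_u .
\label{coord}
\end{equation}
Then $F=(Y_u-Y_t)/\sqrt2$, and
\begin{equation}
\la Y_c|Y_{c'}\ra=\delta_{cc'}-\frac{1-\theta_N}{3},\qquad
\la D_c|Y_{c'}\ra=\frac{\sqrt2\,\kappa}{3}\,(1+5\theta_N-3\delta_{cc'}).
\label{gram2}
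\end{equation}
The ring part of (\ref{coord}) equals $\sqrt8\,[\sum_{c\ne s}(y_c-y/3)(b_c-b_s)+\theta_Nyd]$, so (\ref{gram}) and (\ref{action}) give all matrix elements of $C_s$. For real coefficients
\begin{align}
\la\Psi|C_s|\Psi\ra={}&(N^2-1)x_s^2+2(x_sx_t+x_sx_u-x_tx_u)
+\frac{2\sqrt2}{3}\,x_s\big[(1+5\theta_N)y-3y_s\big]\nonumber\\
&+\sqrt2\,\big[x_t(y_u-y_s)+x_u(y_t-y_s)\big]
+\frac{y_t^2+y_u^2}{2}-\frac{1-\theta_N}{9}\,y^2 .
\label{form}
\end{align}

Consider large $N$. At $\kappa=0$ the vectors $D_c,Y_c$ are orthonormal and $H$ is diagonal in color. It equals $K_c$ on $D_c$. On $Y_u$ it equals
\begin{equation}
H_\Box=\tfrac12(K_s+K_t)=H_0+\tfrac12(v_{12}+v_{24}+v_{43}+v_{31})-2\epsilon ,
\label{ring}
\end{equation}
the Hamiltonian of four gluons on a ring, and similarly on $Y_s$ and $Y_t$. Averages of channel Hamiltonians of this kind are familiar from multiquark stability \cite{richard}.

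The spectrum of $H_\Box$ starts strictly above zero. Indeed, (\ref{K}) gives
\[
2H_\Box\ge T+(h_{13}-\epsilon)+(h_{24}-\epsilon),
\]
and the right side acts only on $\vec r_{13}$ and $\vec r_{24}$, because $\vec R=(\vec r_{13}+\vec r_{24})/2$. Its last two terms have a finite-dimensional null space below a gap, so its spectrum near zero is discrete. Zero is not an eigenvalue, since $T$ has no normalizable null vector.

Fix $0\le E<\Delta$ outside the spectrum of $H_\Box$; this includes the threshold. For small $\kappa$, orthonormalize $D_c,Y_c$ with the inverse square root of their Gram matrix. This commutes with permutations and places all large $N$ in one Hilbert space. By (\ref{col}), (\ref{gram2}) and (\ref{form}), the matrices $C_c$ and the operators $\G,A,Q$ are analytic in $\kappa$. The operator
\[
L(\kappa)=H-\kappa\big(QA\N^{-1}\G^\dagger+{\rm h.c.}\big)+\Delta(1-Q)-E
\]
commutes with $Q$ and equals $QHQ-E$ on the range of $Q$, so $G=QL^{-1}Q$. At $\kappa=0$ it is invertible. It is at least $\Delta-E$ on the components $D_c$, and it is a copy of $H_\Box-E$ on each $Y_c$. The potentials are bounded relative to $H_0$, so $L(\kappa)-L(0)$ is an analytic, relatively bounded perturbation of size $O(\kappa)$. Hence $G$ is analytic near $\kappa=0$. Moreover, changing the sign of $\kappa$ is equivalent to changing the sign of the $D_c$, which leaves $A^\dagger GA$ unchanged. So $A^\dagger GA$ is analytic in $\kappa^2$.

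It now follows from (\ref{loc}) that $\la R\ra^2U\la R\ra^2$ is bounded, analytic in $\kappa^2$ and $O(\kappa^2)$. The kernel of $(T-E-i0)^{-1}$ is at most $m/(2\pi|\vec R-\vec R'|)$ in modulus, so this resolvent is uniformly bounded between two factors $\la R\ra^{-2}$. The iteration of (\ref{LS}) therefore converges for large $N$, and $\M$ is a convergent power series in $1/(N^2-1)$. For $E<0$ the same estimates hold uniformly, because $L$ stays positive. Then $T+U-E$ is invertible, so $H$ has no spectrum below threshold when $N$ is large.

To find the first coefficient put $\psi_p=\iota e_p$. The $Y_u$ component of $Ae_p$ is $(1+P_{23})W\psi_p/\sqrt6$, the three rings contribute equally, and $P_{23}$ commutes with $H_\Box$. We arrive at
\begin{equation}
\boxed{\;\M(p',p)=\frac{1}{N^2-1}\,
\Big\la\psi_{p'}\Big|\,2P_{23}W-W\,\frac{1+P_{23}}{H_\Box-E}\,W\,\Big|\psi_p\Big\ra+O(N^{-4}).\;}
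\label{main}
\end{equation}
The first term is the Born amplitude of Refs.~\cite{source,later}, evaluated with the true glueball wave function. The second has the same order in $N$, as the usual counting of single-trace intermediate states suggests. Its long-distance part is the van der Waals force, and its poles are four-gluon glueballs. At threshold
\begin{equation}
\lim_{N\to\infty}(N^2-1)a_N=a_*\equiv\frac{m}{2\pi}(B_0-I),\qquad
B_0=\la e_0|Be_0\ra,\qquad I=\tfrac12\la j|H_\Box^{-1}|j\ra\ge0,
\label{astar}
\end{equation}
where $j=(1+P_{23})W\psi_0$.

We return to arbitrary $N\ge2$. Completing a square in (\ref{form}) gives
\[
\la\Psi|C_s|\Psi\ra=\Lambda_Nx_s^2+\theta_N\Big(5\sqrt2\,x_s+\frac y3\Big)^2
+\hbox{terms independent of }N,
\]
where
\[
\Lambda_N=N^2+1-50\theta_N=\frac{(N^2-4)(N^2-9)}{N^2+36}.
\]
Let $x_c,y_c$ now be functions of positions and spins, and put $z_c=5\sqrt2\,x_c+y/3$. By (\ref{H}), the energy form $\E_N=\la\Psi|H|\Psi\ra$ is
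\begin{equation}
\E_N[x,y]=\sum_c\Big(\Lambda_N\la x_c|K_c|x_c\ra+\theta_N\la z_c|K_c|z_c\ra\Big)+\E^{(0)}[x,y],
\label{energy}
\end{equation}
with $\E^{(0)}$ independent of $N$. Permutations only relabel the index $c$ of $D_c$ and $Y_c$, so the Bose condition on the coefficients is the same for all $N$.

The coefficient $\theta_N$ increases with $N$. Also $\Lambda_2=\Lambda_3=0$, and $d\Lambda_N/d(N^2)=1-1800/(N^2+36)^2>0$ for $N\ge3$. Since $K_c\ge0$, we conclude that
\begin{equation}
\E_N\le\E_{N'}\qquad\hbox{for integers }2\le N\le N' .
\label{mono}
\end{equation}
Let $\nu_N$ be the number of states below threshold, counted as infinite if there is a lower continuum. It is the index of $\E_N$, that is, the largest dimension of a subspace on which $\E_N$ is negative definite. Redundant coefficients for $N=2,3$ only add null directions. Therefore
\begin{equation}
\boxed{\;\nu_2\ge\nu_3\ge\nu_4\ge\dots,\qquad \nu_N=0\ \hbox{ for large }N.\;}
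\label{nu}
\end{equation}

For the scattering length we use a form of the minimum principle of Spruch and Rosenberg \cite{spruch}. We consider those $N$ for which $\nu_N$ is finite and the zero-energy state $\Psi_0=\G f_0+\eta$ exists, with $\eta$ normalizable and $f_0-e_0=O(1/R)$. Given finite $\nu_N$, this excludes only the exceptional case of a state or another threshold exactly at zero energy. Put $J=Ae_0$ and $\Psi_0=\G e_0+\kappa\xi$. Then $H\xi=-J$, and (\ref{post}) gives
\[
(N^2-1)a_N=\frac{m}{2\pi}(B_0-I_N),\qquad I_N=-\la J|\xi\ra=\la\xi|H|\xi\ra .
\]
For real $\tau$, consider the following form in a state $\chi$ and a complex number $\zeta$:
\begin{equation}
\la\chi|H|\chi\ra+2\,{\rm Re}\,\bar\zeta\la J|\chi\ra+\tau|\zeta|^2
=\la\chi-\zeta\xi|H|\chi-\zeta\xi\ra+(\tau-I_N)|\zeta|^2 .
\label{aug}
\end{equation}
Its index is $\nu_N+1$ for $\tau<I_N$, and $\nu_N$ otherwise. The $1/R$ tail of $\xi$ does not affect this count. If the tail is cut off smoothly at a radius $R_1$, the kinetic energy changes by $O(1/R_1)$ and the remaining terms converge by (\ref{loc}).

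In the coordinates (\ref{coord}) the coupling $\la J|\chi\ra$ does not depend on $N$, because (\ref{gram}) gives
\[
\la F|\Psi\ra=x_t-x_u+(y_u-y_t)/\sqrt2 .
\]
By (\ref{mono}), the left side of (\ref{aug}) is then nondecreasing in $N$, and its index is nonincreasing, for every $\tau$. If $N\le N'$ and $\nu_N=\nu_{N'}$, this forces $I_N\ge I_{N'}$. We have proved that
\begin{equation}
\boxed{\;(N^2-1)\,a_N\le(N'^2-1)\,a_{N'}\qquad\hbox{if }N\le N'\hbox{ and }\nu_N=\nu_{N'}.\;}
\label{order}
\end{equation}
Finally let $N'\to\infty$ and use (\ref{astar}) and (\ref{nu}). For every such $N\ge2$, either there is a state below the two-glueball threshold or
\begin{equation}
\boxed{\;a_N\le\frac{a_*}{N^2-1}=\frac{a_B-mI/2\pi}{N^2-1},\qquad a_B\equiv\frac{mB_0}{2\pi}.\;}
\label{bound}
\end{equation}
The interchange approximation keeps only $a_B$. By (\ref{astar}), the constant $a_*$ in (\ref{bound}) cannot be improved.

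When $a_*<0$ and $\nu_N=0$, these results bound the threshold cross-sections for all $N'\ge N$:
\begin{equation}
\frac{8\pi a_*^2}{(N'^2-1)^2}\le\sigma_{N'}\le\Big(\frac{N^2-1}{N'^2-1}\Big)^2\sigma_N .
\label{sigma}
\end{equation}
For example, if SU(2) has no glueballonium then neither has SU(3), and for $a_*<0$ one has $\sigma_3\le9\sigma_2/64$.

\section{The Constituent Gluon Model}

After removing the constant $2m$, the Cornwall-Soni potential used in Ref.~\cite{source} is
\begin{equation}
v=-\lambda\left[\Big(\frac14+\frac{\vec S^2}{3}\Big)\frac{e^{-mr}}{r}
+\Big(1-\frac{5\vec S^2}{6}\Big)\frac{k^3m}{\sqrt\pi}\,e^{-k^2m^2r^2}\right]-2m\,e^{-\beta mr},
\label{CS}
\end{equation}
where $\vec S$ is the spin of the pair. It satisfies (i). It satisfies (ii) for the parameters fitted to the scalar and tensor masses in Ref.~\cite{hou}, where $k$ lies between $2.3$ and $4.3$.\footnote{The values $k=0.21$, $\lambda=1.8$, $\beta=0.1$ used for the curve in Ref.~\cite{source} violate (ii), so we do not compare with that curve. With the constant $2m$ restored, Hardy's inequality gives $h_0>-0.01m$, while the trial function $e^{-2mr}$ gives $\inf h_2<-0.99m$.}

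For $\lambda>0$ the ring term is strictly positive. Near $r_{14}=0$ one has $j=-v_{14}(1+P_{23})\psi_0$ plus a bounded function. The coefficient of $1/r$ in (\ref{CS}) is an invertible spin matrix, and $(1+P_{23})\psi_0$ vanishes nowhere. Thus $j\ne0$ and $I>0$. The interchange approximation to the scattering length is therefore not correct even as $N\to\infty$.

The interchange term itself reduces to a two-body quantity. Let $g=\phi*\phi$ be the convolution of the wave function with itself. In $B_0=2\la P_{23}\psi_0|W|\psi_0\ra$ the two spin pairings have overlap $1/3$. In this matrix element $\vec S_1\cdot\vec S_3$ acts as $-2$ and $\vec S_1\cdot\vec S_4$ as $+2$. By the Schr\"odinger equation for $\phi$, each of $v_{13}$ and $v_{24}$ gives the spatial integral $\la g|\epsilon+\nabla^2/m|g\ra$. Each of $v_{14}$ and $v_{23}$ gives $\la g|v_{\rm cen}+2v_{\rm ss}|g\ra$. Hence
\begin{equation}
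B_0=-\tfrac43\,\la g|\,h_0-\epsilon+4v_{\rm ss}\,|g\ra .
\label{B0}
\end{equation}

We now take $v_{\rm ss}=0$, where the size of the new term can be bounded explicitly. Then (\ref{B0}) is negative by the variational principle, so interchange and rings are both attractive. If $\nu_N=0$, Eq.~(\ref{bound}) gives
\begin{equation}
\frac{\sigma_N}{\sigma_N^{\rm Born}}\ge\Big(1+\frac{I}{|B_0|}\Big)^2 .
\label{ratio}
\end{equation}
Let $\psi=\phi(r)\phi(r')$, with $\vec r=\vec r_{12}$ and $\vec r\,'=\vec r_{34}$, and let $I_d=\la W\psi|H_\Box^{-1}|W\psi\ra$. The term of $I$ containing $P_{23}$ has the spin factor $1/3$, and by the Schwarz inequality its spatial part is at most $I_d$ in modulus. Also $H_\Box=K_s+(V_t-V_s)/2$. The variational principle for $H_\Box^{-1}$, with a real trial function $w\psi$, then gives
\begin{equation}
\frac32I\ge I_d\ge\int d^3R\,\Big\la 2wW-\frac{1}{2m}\sum_{i=1}^4|\nabla_iw|^2-\frac{w^2}{2}(V_t-V_s)\Big\ra ,
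\label{trial}
\end{equation}
where the average over $\vec r,\vec r\,'$ has weight $\psi^2$.

Suppose that $v\le0$, so that $V_t$ may be dropped from (\ref{trial}). Choose $w=u_{13}+u_{24}-u_{14}-u_{23}$ for a radial function $u$. Its Fourier transform in $\vec R$ is $4\hat u(q)\sin(\vec q\cdot\vec r/2)\sin(\vec q\cdot\vec r\,'/2)$, and $W$ has the same form with $\hat v$. Define
\[
\gamma(q)=\la1-\cos\vec q\cdot\vec r\,\ra,\qquad
\gamma_v(q)=\la|v(r)|(1-\cos\vec q\cdot\vec r\,)\ra .
\]
The remaining terms of (\ref{trial}) are the integral of $8\hat u\hat v\gamma^2-4\hat u^2\gamma\,(q^2/m+\gamma_v)$ with measure $d^3q/(2\pi)^3$. Maximizing over $\hat u$, we find
\begin{equation}
I\ge\frac83\int\frac{d^3q}{(2\pi)^3}\,\frac{\hat v(q)^2\,\gamma(q)^3}{q^2/m+\gamma_v(q)} .
\label{twobody}
\end{equation}
This bound requires only the two-gluon wave function.

We consider two cases. The first is the Coulomb potential $v=-\alpha/r$. In units with $m=1$ and Bohr radius $a_0=2/m\alpha=1$, one has
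\[
\phi=\frac{e^{-r}}{\sqrt\pi},\quad g=e^{-r}\Big(1+r+\frac{r^2}{3}\Big),\quad
\hat v=-\frac{8\pi}{q^2},\quad \gamma=\frac{q^2(8+q^2)}{(4+q^2)^2},\quad \gamma_v=\frac{2q^2}{4+q^2}.
\]
Here $\la g|1-\nabla^2|g\ra=21\pi$ and $\la g|2/r|g\ra=50\pi/3$, so $B_0=-52\pi/9$. Up to color and spin factors, this is the known exchange integral of excitons \cite{keldysh}. With $q=2x$ and $X=1+x^2$, Eq.~(\ref{twobody}) becomes
\[
I\ge\frac{32}{3}\int_0^\infty dx\left(-\frac{2}{X^5}+\frac{4}{X^2}-\frac6X+\frac{6}{X+1/2}\right)
=\frac{2\pi}{3}\Big(16\sqrt6-\frac{291}{8}\Big).
\]
Thus $a_B=-26a_0/9$ and $a_*<-3.827\,a_0$. For every $N$ without binding,
\begin{equation}
\sigma_N>1.75\,\sigma_N^{\rm Born}.
\label{coul}
\end{equation}
For SU(3) this gives $\sigma_3>5.7\,a_0^2$, while interchange gives $3.28\,a_0^2$.

The second case is the breakable string, Eq.~(\ref{CS}) with $\lambda=0$, for small $\beta$. Use units in which $m$ and the string tension $2\beta m^2$ equal one. Up to a constant, $v=\ell(1-e^{-r/\ell})$ with $\ell=2^{1/3}\beta^{-2/3}$. Since $0\le v\le r$, the ground-state energy is below $2.34$, which bounds that of the linear potential. For $\ell\ge10$ and $r\ge5$, $v$ exceeds this energy by more than one. Hence $\phi$ decays at least as $e^{-r}$, uniformly in $\ell$, and all its moments and $B_0$ stay bounded. The uncertainty relation gives $\rho^2\equiv\la r^2\ra/3>0.3$.

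Let $\Pi_{ab}=\delta_{ab}-R_aR_b/R^2$. Taylor's theorem for $r+r'\le R$, and the bound $|v'|\le1$ otherwise, give
\[
W=-\frac{\vec r\cdot\Pi\,\vec r\,'}{R}+O\Big(\frac{rr'}{\ell}\Big)+O\Big(\frac{(r+r')^4}{R^3}\Big),
\]
uniformly in $\ell$. In (\ref{trial}) take $w=-\vartheta(R)\,\vec r\cdot\Pi\,\vec r\,'/R^2$. The cutoff $\vartheta$ equals one for $2\le R\le\ell$, vanishes outside $1\le R\le2\ell$, and has $\vartheta'=O(1/R)$. We have $\la(\vec r\cdot\Pi\,\vec r\,')^2\ra=2\rho^4$, and therefore
\[
\int d^3R\,\la wW\ra=8\pi\rho^4\ln\ell+O(1).
\]
The gradient term is $O(R^{-4})$ and has a bounded integral. Since $(V_t-V_s)/2\le R+(r+r')/2$, the last term of (\ref{trial}) subtracts at most $8\pi\rho^4\ln\ell+O(1)$. We obtain
\begin{equation}
I\ge\frac{16\pi}{3}\,\rho^4\ln\ell-O(1),\qquad
\frac{\sigma_N}{\sigma_N^{\rm Born}}\ge{\rm const}\times\ln^2\frac1\beta\quad\hbox{for small }\beta .
\label{log}
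\end{equation}
The second inequality holds for every $N$ without binding, with a positive constant independent of $N$. The logarithm comes from the $1/R^3$ van der Waals tail \cite{vdw,oldvdw}, which acts up to the screening length.

\section{Conclusions}

In this work we have obtained the glueball-glueball potential of the constituent gluon model to all orders, and the complete leading term of a convergent $1/N$ expansion of the amplitude. The gluon interchange diagrams give only part of that term. The number of colors enters the energy through two nondecreasing coefficients, and this orders both the bound states and the scattering lengths of all the groups SU($N$). In the two cases evaluated, either the glueballs bind or their threshold cross-section exceeds the interchange value by the factors (\ref{coul}) and (\ref{log}). A comparison of glueball and $s\bar s$ cross-sections should therefore include the ring term.

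We have not decided whether SU(3) binds for the fitted parameters, and our explicit values for the ring term are lower bounds for spin-independent forces. The results concern the constituent Hamiltonian, which conserves the number of gluons, and are not claimed for Yang-Mills theory itself. Lattice scattering lengths for different $N$ could show whether the ordering (\ref{order}) survives there.

\end{document}
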